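\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\be}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[An integral test for generic H\"older level sets]{An integral test for generic H\"older level sets on the Sierpi\'nski triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buczolich, Maga and V\'ertesy gave lower and upper estimates for the Hausdorff dimension of almost every level set of the generic $1$-H\"older-$\alpha$ function on the Sierpi\'nski triangle. We determine the size of these sets on the finer scale of Hausdorff measures, for every $0<\alpha\le1$. We identify constants $D=D(\alpha)$ and $\beta=\beta(\alpha)$ such that the following holds for each gauge $t^Dg(\log_2(1/t))$ with $g$ regularly varying. If $\sum n^{-3/2}g(n)^{-\beta}$ converges, then almost every level set in the range of \emph{any} H\"older-$\alpha$ function has non-$\sigma$-finite measure. If it diverges, then almost every level set of the \emph{generic} function has measure zero. Both constants are expressed through the $p$-energies of the triangle.
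\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The level sets of a generic continuous function run through the thinnest parts of its domain. Balka, Buczolich and Elekes \cite{BBE} made this precise by means of the topological Hausdorff dimension. On the Sierpi\'nski triangle $\Delta$ these level sets are zero-dimensional. A H\"older condition limits the amount of levels which can pass through a small piece of the domain. To measure this effect, Buczolich, Maga and V\'ertesy \cite{BMV1} introduced $D_*(\alpha,\Delta)$, the essential supremum of the dimensions of the level sets of the generic $1$-H\"older-$\alpha$ function. In \cite[Theorems 3.2 and 4.5]{BMV2} they proved
\[
\frac{\alpha/2}{1+\frac{1+\log(3/\alpha)}{\log 2}+\frac2\alpha}\le D_*(\alpha,\Delta)\le 1-2^{-\alpha}\qquad(0<\alpha<1).
\]
Their lower estimate applies to almost every level in the range of an arbitrary $1$-H\"older-$\alpha$ function, also when $\alpha=1$. The best published estimates are those of the same authors in \cite{BMV3}. They are asymptotically equal as $\alpha\to0+$, but leave a gap for fixed $\alpha$. Box dimensions were studied in \cite{BM}.

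In this paper we find the threshold in terms of Hausdorff measures, including the corrections of lower order at the critical dimension. Let $r_p$ be the scaling factor of the $p$-energy on $\Delta$, introduced by Herman, Peirone and Strichartz \cite{HPS}, and put
\begin{equation}\label{eq:D}
D=D(\alpha)=\max_{p\ge1}\big((p-1)\alpha+\log_2r_p\big).
\end{equation}
Let $-\kappa_p$ be the second derivative of $\log r_p$, in the sense of Taylor's formula. Let $\sigma_p^2$ be the variance per generation of the logarithm of the oscillation of a $p$-harmonic function on a small triangle, chosen at random according to its energy. We denote by $\beta(\alpha)$ the least value of $\kappa_p/\sigma_p^2$ over the maximizers in \eqref{eq:D}. For regularly varying $g$ we consider the gauge and the series
\begin{equation}\label{eq:test}
h(t)=t^{D}g\big(\log_2(1/t)\big),\qquad \sum_{n=1}^\infty n^{-3/2}g(n)^{-\beta(\alpha)} .
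\end{equation}
Our main result is the following dichotomy, valid for every $0<\alpha\le1$.
\begin{itemize}
\item \emph{If the series converges, then for every H\"older-$\alpha$ function $f$ and almost every $y\in f(\Delta)$ the set $f^{-1}(y)$ has non-$\sigma$-finite $\cH^h$ measure} (Theorem \ref{thm:lower}).
\item \emph{If it diverges, then the generic $1$-H\"older-$\alpha$ function satisfies $\cH^h(f^{-1}(y))=0$ for almost every $y$} (Theorem \ref{thm:upper}).
\end{itemize}

The series can be explained informally. For an economical function, the logarithm of the oscillation on nested triangles, relative to the H\"older bound, behaves like a centred random walk. The H\"older condition is a barrier for this walk, and a triangle is efficient in a cover only when the walk is near the barrier. The factor $n^{-3/2}$ is the probability of first arriving there at time $n$. A similar barrier effect produces Bramson's logarithmic correction for branching Brownian motion \cite{Br}.

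In Section \ref{sec:prel} we fix the notation. In Section \ref{sec:energy} we prove that for $1<p\le2$ the $p$-energy is twice differentiable, and we define $\sigma_p$. The existence of this energy goes back to \cite{HPS}; for its construction, uniqueness and first order differentiability see also \cite{CGQ,KS}.

In Section \ref{sec:second} we compute the renormalization map to second order near the $p$-energy. Here we borrow the use of correctors from homogenization theory \cite{Ev}. The Cole--Hopf substitution then turns our problem into one about the heat equation.

Sections \ref{sec:lower} and \ref{sec:upper} contain the two halves of the test. As in \cite{BMV2}, the generic statement is obtained by inserting suitable building blocks into small triangles. The Lipschitz case needs an additional construction.

In Section \ref{sec:log} we specialize to powers of the logarithm. It follows that $D_*(\alpha,\Delta)=D(\alpha)$, and that the gauge $t^D(\log(1/t))^{-\gamma}$ gives measure zero exactly when $\gamma\beta(\alpha)\ge1/2$. We also prove that $\beta(\alpha)>0$ for almost every $\alpha$.

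\section{Preliminaries}\label{sec:prel}

The set $\Delta$ is built from an equilateral triangle $\Delta_0$ of side one. A \emph{cell} of level $n$ is the part of $\Delta$ in one of the $3^n$ triangles of the $n$th step, and $\tau_n$ is the family of these cells. A cell $T\in\tau_n$ has diameter $|T|=2^{-n}$, three children, and a set $V(T)$ of three vertices. We write $\mathbf V$ for the set of all vertices and $\lambda$ for Lebesgue measure. The letters $c,C$ denote positive constants which may change from line to line.

A function is $M$-H\"older-$\alpha$ if $|f(x)-f(x')|\le M|x-x'|^\alpha$. The $1$-H\"older-$\alpha$ functions on $\Delta$, with the supremum metric, form a complete space $C_1^\alpha(\Delta)$. A property is \emph{generic} if it holds on a dense $G_\delta$ subset.

A positive continuous function $g$ on $[1,\infty)$ is \emph{regularly varying} of index $\iota$ if $g(st)/g(t)\to s^\iota$ as $t\to\infty$, for all $s>0$. It is \emph{slowly varying} if $\iota=0$. We use two facts about a slowly varying $\ell$, see \cite[Section 1.5]{BGT}. For each $\eta>0$ we have Potter's bound
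\begin{equation}\label{eq:potter}
\ell(s)/\ell(t)\le C_\eta\max(s/t,t/s)^\eta\qquad(s,t\ge1).
\end{equation}
Also, $\int_t^\infty\ell(s)\,ds/s$ is slowly varying if it is finite. We shall see that $D>0$, so the gauge $h$ in \eqref{eq:test} is comparable to an increasing doubling function. Hence a compact subset of $\Delta$ is $\cH^h$-null if and only if it has finite covers by cells $S$, of level at least one, with $\sum h(|S|)$ arbitrarily small.

Let $W=\R^3/\R(1,1,1)$ and $\be=(1,0,0)$. We identify $u=(u_0,u_1,u_2)\in W$ with the gradient of the affine function taking these values at the vertices of $\Delta_0$, and $|u|$ is the length of this gradient. Then $\osc u\le|u|\le2\osc u$. The values of a function $f$ on $V(T)$, numbered by the homothety from $\Delta_0$, give an element $f_T\in W$. For continuous $f$,
\begin{equation}\label{eq:chain}
|f_T|\le M|T|^\alpha\text{ for all cells }T\quad\Longrightarrow\quad f\text{ is $C_\alpha M$-H\"older-$\alpha$}.
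\end{equation}
Indeed, summing over the levels gives $\osc_Tf\le CM|T|^\alpha$, and points at distance less than $2^{-n-1}$ lie in equal or touching cells of level $n$.

The permutations of the coordinates and $u\mapsto-u$ generate the symmetry group of a regular hexagon in $W$. Objects invariant under this group are called \emph{symmetric}. Every symmetric norm with value $1$ at $\be$ is comparable to $|\cdot|$, with absolute constants.

An \emph{extension} of $u$ is obtained by choosing values $m_{ik}=m_{ki}$ at the midpoints of the sides. We record it as the triple
\[
u^0=(u_0,m_{01},m_{02}),\qquad u^1=(m_{01},u_1,m_{12}),\qquad u^2=(m_{02},m_{12},u_2)
\]
of elements of $W$. For $B:W\to[0,\infty)$ put $\cR B(u)=\inf\sum_iB(u^i)$, the infimum being over all extensions. The map $\cR$ is monotone and commutes with multiplication by positive constants. For $p\ge1$ the function $\cR^n|\cdot|^p$ is the $p$th power of a symmetric norm. Its value at $\be$ is therefore multiplicative in $n$ up to bounded factors, and there is $r_p>0$ with
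\begin{equation}\label{eq:rp}
\cR^n|\cdot|^p\asymp r_p^n\,|\cdot|^p\qquad\text{uniformly in }n .
\end{equation}
The indicator of a vertex shows that $r_p\le1$, and it is classical that $r_2=3/5$. We put
\[
d_\alpha(p)=(p-1)\alpha+\log_2r_p,\qquad D=\sup_{p\ge1}d_\alpha(p),\qquad\cP(\alpha)=\{p\ge1:d_\alpha(p)=D\}.
\]

\section{Smoothness and fluctuations of the $p$-energy}\label{sec:energy}

In this section $1<p\le2$ is fixed and $r=r_p$. We include the construction of the energy, because we need two second order inequalities for it.

\begin{lemma}\label{lem:E}
There is a symmetric $p$-homogeneous function $E:W\to[0,\infty)$ with $E(\be)=1$ and $\cR E=rE$, which is strongly convex on bounded sets and locally of class $C^{1,1}$ on $W\setminus\{0\}$.
\end{lemma}

\begin{proof}
Consider the convex symmetric $p$-homogeneous functions which satisfy
\begin{gather}
\tfrac12\big(E(u+\xi)+E(u-\xi)\big)\ge\big(E(u)^{2/p}+(p-1)E(\xi)^{2/p}\big)^{p/2},\label{eq:K1}\\
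E(u+\psi\circ u)+E(u-\psi\circ u)\le\big((1+t)^p+(1-t)^p\big)E(u)\label{eq:K2}
\end{gather}
for all $u,\xi\in\R^3$, $0\le t\le1$ and $t$-Lipschitz $\psi:\R\to\R$. Both inequalities are preserved by sums; for \eqref{eq:K1} this is Minkowski's inequality with exponent $2/p$. They hold for $|u_i-u_k|^p$, where \eqref{eq:K1} is the Bonami--Beckner two-point inequality (see \cite{BCL}). So $\sum_{i<k}|u_i-u_k|^p$ belongs to our class.

The class is preserved by $\cR$. For \eqref{eq:K1} use the half-sum and half-difference of optimal extensions of $u\pm\xi$. For \eqref{eq:K2} compose an optimal extension of $u$ with $\psi$. The members with $E(\be)=1$ form a convex set, compact under locally uniform convergence. By Schauder's theorem $E\mapsto\cR E/\cR E(\be)$ has a fixed point $E$, and \eqref{eq:rp} gives $\cR E=rE$.

By \eqref{eq:K1} the second difference $E(u+\xi)+E(u-\xi)-2E(u)$ is at least $c|\xi|^2$ on bounded sets. Thus the optimal extension is unique and continuous in $u$. By \eqref{eq:K2} the second difference is at most $C|\xi|^2$ near each point with three distinct coordinates.

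By symmetry it remains to prove this upper bound near $\be$. The optimal extension of $\be$ has $m_{01}=m_{02}=m$ and $m_{12}=m/2$, again by symmetry, where
\begin{equation}\label{eq:m}
m\in(0,1)\quad\text{minimizes}\quad|1-m|^p+2|m|^pE(1,0,\tfrac12).
\end{equation}
So for $u$ near $\be$ the optimal $u^1$ and $u^2$ have distinct coordinates. Represent $\xi$ with $\xi_0=0$ and extend it by zero at the midpoints. Then $r$ times the second difference at $u$ is at most the sum of second differences at $u^1$ and $u^2$, hence at most $C|\xi|^2$.
\end{proof}

In the rest of this section $(u^i)$ is the optimal, or \emph{harmonic}, extension of $u$. The \emph{current} $j(u)=\nabla E(u)/p$ is a vector of $\R^3$ with sum zero, and $\langle j(u),u\rangle=E(u)$. The map $j$ is a strictly monotone bijection of $W$ onto these vectors and commutes with the symmetries. So $u$ and $j(u)$ lie on the same side of every mirror. In other words, for $\{i,k,l\}=\{0,1,2\}$,
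\begin{equation}\label{eq:sign}
\operatorname{sgn}\big(j(u)_i-j(u)_k\big)=\operatorname{sgn}(u_i-u_k),\qquad
\operatorname{sgn}j(u)_i=\operatorname{sgn}(2u_i-u_k-u_l).
\end{equation}
For any extension $(\xi^i)$ of any $\xi$, the function $\sum_iE(u^i+t\xi^i)-rE(u+t\xi)$ is minimal at $t=0$. Hence
\begin{equation}\label{eq:kirch}
\sum_i\langle j(u^i),\xi^i\rangle=r\langle j(u),\xi\rangle .
\end{equation}
This means that $j(u^i)_i=rj(u)_i$, and that $j(u^i)_k=-j(u^k)_i$ for $i\ne k$.

\begin{lemma}\label{lem:currents}
Let $u\ne0$.
\begin{enumerate}
\item[(i)] All $u^i$ are nonzero, and $\min u<m_{ik}<\max u$.
\item[(ii)] If $rj(u)=(1,-s,s-1)$ with $\frac12<s\le1$, then for some $0<t<2s-1$
\[
j(u^0)=(1,t-s,s-1-t),\quad j(u^1)=(s-t,-s,t),\quad j(u^2)=(1-s+t,-t,s-1).
\]
\item[(iii)] A nonempty closed symmetric set of directions which is invariant under the three maps $u\mapsto u^i$ contains the direction of $\be$.
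\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u^2=0$, then $j(u^0)_2=j(u^1)_2=j(u)_2=0$. By \eqref{eq:sign} we get $2m_{02}=u_0+m_{01}$, $2m_{12}=u_1+m_{01}$ and $2u_2=u_0+u_1$. Since $m_{02}=m_{12}$, this forces $u=0$. Next, if $m_{ik}$ were largest or smallest among the six values, then $j(u^i)_k$ and $j(u^k)_i$ would be nonzero and of the same sign, which is impossible.

(ii) By \eqref{eq:kirch} the currents have this form for some $t$. For arbitrary $t$ let $z^0,z^1,z^2\in W$ have the three displayed currents, and put
\[
\Lambda(t)=(z^0_1-z^0_2)+(z^1_2-z^1_0)+(z^2_0-z^2_1).
\]
This function is increasing because $j$ is monotone, and it vanishes at the true value of $t$. At $t=0$ the first term is negative by \eqref{eq:sign}, and the other two add up to $c\big((1-s)^{1/(p-1)}-s^{1/(p-1)}\big)<0$. At $t=2s-1$ the first term is positive and $z^2=-(z^1_1,z^1_2,z^1_0)$. The other two terms then add up to $2z^1_2-z^1_0-z^1_1$, which is positive by \eqref{eq:sign}.

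(iii) Up to symmetry, each direction contains a vector with $rj(u)=(1,-s,s-1)$ and $\frac12\le s\le1$. Choose a direction in the set for which $s$ is minimal. If $s>\frac12$, then by (ii) the parameter of $u^0$ is $\max(s-t,1-s+t)<s$. Hence $s=\frac12$, which corresponds to $\be$.
\end{proof}

Part (iii) also shows that $E$ is unique. If $E'$ is another function as in Lemma \ref{lem:E}, then the set where $E'/E$ is maximal is invariant, since $rE'(u)\le\sum E'(u^i)$. So $E'\le E$, and likewise $E\le E'$.

The numbers $\nu_i(u)=E(u^i)/(rE(u))$ are positive and add up to one. Let $A_i$ be the map induced by $u\mapsto u^i$ on the circle of directions in $W$. The next lemma says that these maps contract on average.

\begin{lemma}\label{lem:smooth}
For some $0<\eps<1$ the function $E$ is locally of class $C^{2,\eps}$ on $W\setminus\{0\}$, and $\nu_i,A_i$ are of class $C^{1,\eps}$. In a suitable $C^{1,\eps}$ coordinate on the circle, $\max\sum_i\nu_i|A_i'|^2<1$.
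\end{lemma}

\begin{proof}
Put $\rho_u(\xi)=\langle j(u),\xi\rangle/E(u)$, and let $\theta_u(\xi)$ be the derivative of the polar angle at $u$ in the direction $\xi$. With a suitable orientation,
\[
\theta_u(\xi)=c\langle u^\perp,\xi\rangle/|u|^2,\qquad\text{where }u^\perp=(u_1-u_2,\,u_2-u_0,\,u_0-u_1).
\]
By homogeneity and Lemma \ref{lem:E}, for almost every direction
\begin{equation}\label{eq:taylor}
\frac{E(u+\xi)}{E(u)}=1+p\rho_u(\xi)+\binom p2\rho_u(\xi)^2+H(u)\theta_u(\xi)^2+o(|\xi|^2),
\end{equation}
where $H$ depends only on the direction and $c\le H\le C$. For $H_0,H_1,H_2>0$ define
\begin{equation}\label{eq:Phi}
\Phi(u;H_i)=\min\sum_i\nu_i\Big(\binom p2\rho_i^2+H_i\theta_i^2\Big),\qquad\rho_i=\rho_{u^i}(\xi^i),\quad\theta_i=\theta_{u^i}(\xi^i).
\end{equation}
The minimum is over the extensions of the vector $\xi$ with $\rho_u(\xi)=0$ and $\theta_u(\xi)=1$.

\emph{We claim that the minimizer cannot have $\rho_0=\rho_1=\rho_2=0$.} Suppose that it does, and put $s_i=\nu_iH_i\theta_i/|u^i|^2$. Varying the three midpoint values of the extension gives
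\begin{equation}\label{eq:si}
s_i(u_i-m_{il})=s_k(u_k-m_{kl}),\qquad\{i,k,l\}=\{0,1,2\}.
\end{equation}
Since $\rho_i=0$, we have $(\xi^i)^\perp=-t_ij(u^i)$ for some $t_i$. Then $\langle(u^i)^\perp,\xi^i\rangle=t_iE(u^i)$, so $t_i$ and $s_i$ have the same sign. Every extension satisfies $\sum_i(\xi^i)^\perp_i=0$, and therefore $\sum_it_ij(u^i)_i=0$.

We may assume that $u_0=\max u$ and $u_1=\min u$. By Lemma \ref{lem:currents}(i) we have $j(u^0)_0>0>j(u^1)_1$, and \eqref{eq:si} shows that $s_1$ has the sign of $-s_0$. Moreover
\[
s_2(2u_2-m_{02}-m_{12})=s_1(u_1-m_{01})+s_0(u_0-m_{01})
\]
has the sign of $s_0$. Thus all three terms $t_ij(u^i)_i$ have the sign of $s_0$, and so $s_0=s_1=0$. As $u^2\ne0$, \eqref{eq:si} gives $s_2=0$ as well. Then all $\xi^i$ vanish, contradicting $\xi\ne0$. The claim is proved.

By compactness there is $q<1$ such that, for $c\le H_i\le C$, the terms $\nu_iH_i\theta_i^2$ make up at most the proportion $q$ of the minimum. Testing with the same minimizer, we get
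\begin{equation}\label{eq:contr}
\Phi(u;(1+t)H_i)\le(1+qt)\,\Phi(u;H_i)\qquad(t\ge0).
\end{equation}

Let $\underline H_s(u)$ and $\overline H_s(u)$ be the essential infimum and supremum of $H$ over the directions within angle $s$ of $u$. By Lemmas \ref{lem:E} and \ref{lem:currents}(i), the harmonic extension is locally Lipschitz on $W\setminus\{0\}$, and hence so is $\Phi$. If $E=|u|^pE_0(\vartheta)$ in polar coordinates, then $H-E_0''/(2E_0)$ is Lipschitz. So at every point \eqref{eq:taylor} holds as a pair of inequalities, with $\underline H_s$ and $\overline H_s$ in place of $H$. Insert these into $rE=\cR E$; the linear terms cancel by \eqref{eq:kirch}. For a constant $L>1$ and almost every $u'$ within angle $s$ of $u$ we obtain
\[
\Phi\big(u;\underline H_{Ls}(u^i)\big)-Cs\le H(u')\le\Phi\big(u;\overline H_{Ls}(u^i)\big)+Cs .
\]
By \eqref{eq:contr}, the bounded function $\Omega(s)=\sup_u(\overline H_s/\underline H_s-1)$ satisfies $\Omega(s)\le q\Omega(Ls)+Cs$. Iteration gives $\Omega(s)\le Cs^\eps$ for some $\eps>0$. Hence $H$ is of class $C^\eps$, $E$ is of class $C^{2,\eps}$, and $H(u)=\Phi(u;H(u^i))$.

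By the implicit function theorem the harmonic extension is $C^{1,\eps}$, and its derivative in the direction $\xi$ is the minimizer in \eqref{eq:Phi} for $H_i=H(u^i)$. Thus $\sum\nu_iH(u^i)\theta_i^2\le qH(u)$. In the coordinate with length element $\sqrt H\,d\vartheta$ this reads $\sum\nu_i|A_i'|^2\le q$.
\end{proof}

For functions on the circle of directions put $PF=\sum_i\nu_i\,F\circ A_i$.

\begin{lemma}\label{lem:poisson}
If $F$ is symmetric and of class $C^\eps$ or $C^{1,\eps}$, then there are a unique constant $\overline F$ and a symmetric function $\chi$ of the same class with $F+P\chi-\chi=\overline F$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:smooth} and Jensen's inequality, $\sum\nu_i|A_i'|^\eps$ and $\sum\nu_i|A_i'|^{1+\eps}$ have maximum less than one. Treating close and distant pairs of points separately, we get for the H\"older seminorms, with some $q'<1$, the Doeblin--Fortet inequalities
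\[
[PF]_\eps\le q'[F]_\eps+C\|F\|_\infty,\qquad[(PF)']_\eps\le q'[F']_\eps+C\|F\|_{C^1}.
\]
The inclusions $C^\eps\subset C^0$ and $C^{1,\eps}\subset C^1$ are compact. So on the symmetric functions of either class, $I-tP$ has closed range and finite dimensional kernel for all $0\le t\le1$. By continuity of the index, $I-P$ is Fredholm of index zero.

If $P\chi=\chi$, then the sets where $\chi$ is maximal and minimal are invariant. Both contain $\be$ by Lemma \ref{lem:currents}(iii), so $\chi$ is constant. Hence the range of $I-P$ has codimension one. It does not contain the function $1$, since $\chi-P\chi\le0$ at a minimum of $\chi$.
\end{proof}

Apply the lemma to $F=\sum\nu_i\log(|u^i|/|u|)$, and put $a=a_p=-\overline F$ and $X(u)=\log|u|+\chi(u)$. Then $X$ is locally $C^{1,\eps}$, $X(tu)=X(u)+\log t$ for $t>0$, and
\begin{equation}\label{eq:Y}
\sum_i\nu_iY_i=0,\qquad\text{where }Y_i=X(u^i)-X(u)+a.
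\end{equation}
We define
\[
\Var(u)=\sum_i\nu_iY_i^2,\qquad\sigma_p^2=\overline{\Var}.
\]
If we pass repeatedly from $u$ to $u^i$ with probability $\nu_i$, then $X+na$ is a martingale with variance $n\sigma_p^2+O(1)$ after $n$ steps. This is the description of $\sigma_p$ given in the introduction.

\begin{lemma}
We have $\sigma_p>0$.
\end{lemma}

\begin{proof}
Otherwise $\Var+P\chi=\chi$ for some continuous symmetric $\chi$. The set where $\chi$ is minimal is then invariant, and all $Y_i$ vanish on it. This set contains $\be$. It also contains $\mathbf o=(1,-1,0)$, which up to symmetry has the direction of $\be^1$. Now $\be^0=r^{1/(p-1)}\be$ by \eqref{eq:kirch}, while Lemma \ref{lem:currents}(ii) with $s=1$ gives $\mathbf o^2=(tr)^{1/(p-1)}\mathbf o$ with $0<t<1$. The two factors cannot both equal $e^{-a}$.
\end{proof}

\section{Second order estimates of the renormalization}\label{sec:second}

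We now apply $\cR$ to functions which differ from $E$ by a slowly changing factor.

\begin{lemma}\label{lem:key}
Let $1<p\le2$. There are $\kappa_p\in\R$, constants $K,\delta_0>0$ and $C^\eps$ functions $\chi_1,\chi_2$ of the direction with the following property. For a function $v$ of one variable put
\[
B_v=E\exp\big(v(X)+\chi_1v'(X)^2+\chi_2v''(X)\big),\qquad B_v(0)=0.
\]
Let $u\ne0$, $x=X(u)$ and $0<\delta\le\delta_0$. Suppose that $|v^{(l)}|\le\delta^l$ for $l=1,2,3$ on an interval $I\supset[x-K,x+K]$. Then
\begin{equation}\label{eq:key}
\inf\sum_iB_v(\tilde u^i)=r_pe^{pa}B_v(u)\exp\Big(\frac{\sigma_p^2}2v''(x)-\frac{\kappa_p}2v'(x)^2+O(\delta^{2+\eps})\Big).
\end{equation}
The infimum is over the extensions $(\tilde u^i)$ of $e^au$ whose nonzero members satisfy $X(\tilde u^i)\in I$. The implied constant depends only on $p$.
\end{lemma}

\begin{proof}
Take $K=1+\sup|Y_i|$. The functions $\chi_1,\chi_2$ are chosen at the end of the proof, by equations which depend only on $p$. Write $\tilde u^i=e^a(u^i+\xi^i)$, where $(u^i)$ is harmonic and $(\xi^i)$ is an extension of $0$, and put $\|\xi\|=\max|\xi^i|/|u|$. Let $\Sigma$ be the sum in \eqref{eq:key} divided by $re^{pa+v(x)}E(u)$. For $\xi=0$ we have $\Sigma=1+O(\delta^2)$ by \eqref{eq:Y}. In general
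\[
\Sigma\ge\sum_i\frac{E(u^i+\xi^i)}{rE(u)}\exp\big(-\delta|X(\tilde u^i)-x|-C\delta^2\big).
\]
The right side tends to infinity with $\|\xi\|$, uniformly for small $\delta$. As $\delta\to0$ it converges locally uniformly to a strictly convex function with minimum $1$ at $\xi=0$. So if $\delta_0$ is small, only small $\|\xi\|$ matter for the infimum. For these, strong convexity and \eqref{eq:Y} give $\Sigma\ge1+c\|\xi\|^2-C\delta\|\xi\|-C\delta^2$. Hence only $\|\xi\|\le C\delta$ matter.

In this range $X(\tilde u^i)-x=Y_i+dX_{u^i}(\xi^i)+O(\delta^{1+\eps})$, and \eqref{eq:taylor} holds at $u^i$ with error $O(\delta^{2+\eps})$. In the notation of \eqref{eq:Phi} put
\[
Q_i=\binom p2\rho_i^2+H(u^i)\theta_i^2,\qquad L_i=pY_i\rho_i+dX_{u^i}(\xi^i).
\]
Using $\sum\nu_i\rho_i=\sum\nu_iY_i=0$, and evaluating $v',v''$ at $x$, we get
\[
\Sigma=1+\sum_i\nu_i(Q_i+v'L_i)+\tfrac12(v'^2+v'')\Var+v'^2P\chi_1+v''P\chi_2+O(\delta^{2+\eps}).
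\]
The sum over $i$ is a positive definite quadratic form in $\xi$ plus $v'$ times a linear form. Its minimum is attained with $\|\xi\|=O(\delta)$ and equals $v'^2\Xi(u)$, where $\Xi=\min\sum\nu_i(Q_i+L_i)$ is a symmetric $C^\eps$ function of the direction. By Lemma \ref{lem:poisson} we can choose $\chi_1,\chi_2$ and $\kappa_p$ so that
\[
\Xi+\tfrac12\Var+P\chi_1-\chi_1=-\tfrac12\kappa_p,\qquad\tfrac12\Var+P\chi_2-\chi_2=\tfrac12\sigma_p^2 .
\]
This gives \eqref{eq:key}.
\end{proof}

For $v(x)=\delta x$, with $\delta$ of either sign, $B_v$ is homogeneous of degree $p+\delta$. Iterating \eqref{eq:key} with $I=\R$ and comparing with \eqref{eq:rp}, we find
\begin{equation}\label{eq:rtaylor}
\log r_{p+\delta}=\log r_p-a_p\delta-\tfrac12\kappa_p\delta^2+O(|\delta|^{2+\eps})\qquad(1<p\le2).
\end{equation}

Exponents larger than $2$ are handled by explicit extensions.

\begin{lemma}\label{lem:large}
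For $s>2$ we have $2^sr_s<12/5$. For $s\ge4$ every $u$ has an extension with
\begin{equation}\label{eq:linear}
\sum_i|2u^i|^s\le2.391\,|u|^s\qquad\text{and}\qquad|2u^i-u|\le\frac{1.2}s|u| .
\end{equation}
\end{lemma}

\begin{proof}
Take $m_{ik}=\frac{1-t}2(u_i+u_k)+tu_l$ with $0<t\le\frac15$. The map $u\mapsto2u^0$ has the orthogonal eigenvectors $\be$ and $(0,1,-1)$, with eigenvalues $1+t$ and $1-3t$. So for $|u|=1$ the numbers $y_i=|2u^i|^2$ are
\[
A+B\cos(\varphi+2\pi i/3),\qquad A=1-2t+5t^2,\quad B=4t-4t^2,
\]
for some $\varphi$. Their first two elementary symmetric polynomials do not depend on $\varphi$, and the third is $A^3-\frac34AB^2+\frac14B^3\cos3\varphi$. The derivative of $\sum y_i^{s/2}$ with respect to the third is the second divided difference of $\frac s2y^{s/2-1}$ at $y_0,y_1,y_2$. Hence the sum is largest at $\varphi=\pi$ if $2\le s\le4$, and at $\varphi=0$ if $s\ge4$.

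In the first case the maximum is $(1-3t)^s+2(1+3t^2)^{s/2}$, a convex function of $s$. The following bounds at the endpoints show that it can be made less than $2.4$ for each $2<s\le4$.
\[
\begin{array}{c|c|c}
t&\text{interval of }s&\text{upper bounds at the endpoints}\\\hline
0.2&[2,\,2.2]&2.4,\quad2.399\\
0.18&[2.2,\,3]&2.397,\quad2.397\\
0.125&[3,\,4]&2.387,\quad2.345
\end{array}
\]
In the second case take $t=0.4/s$. On $[0,0.1]$ we have $1-4t+7t^2\le e^{-4t}$: the difference has a double zero at $0$, is first convex and then concave, and is positive at $0.1$. So the maximum is
\[
(1+t)^s+2(1-4t+7t^2)^{s/2}\le e^{0.4}+2e^{-0.8}<2.391 .
\]
Iterating these extensions gives the bound on $r_s$.
\end{proof}

\begin{lemma}\label{lem:max}
For $0<\alpha\le1$ we have $D>0$, and $\cP(\alpha)$ is a nonempty compact subset of $(1,2]$. If $p\in\cP(\alpha)$, then $e^{a_p}=2^\alpha$ and $\kappa_p\ge0$.
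\end{lemma}

\begin{proof}
Lemma \ref{lem:large} gives $d_\alpha(s)<d_\alpha(2)-(s-2)(1-\alpha)$ for $s>2$. By convexity and symmetry, $E(1,0,\frac12)\ge E(1,\frac14,\frac14)=(3/4)^p$. So the number $m$ in \eqref{eq:m} satisfies $(m/(1-m))^{p-1}\le\frac12(4/3)^p$, and $m\to0$ as $p\to1$. Since $r_p=(1-m)^{p-1}$, we get $d_\alpha(p)>0$ for $p>1$ close to $1$. On the other hand $d_\alpha(p)\le(p-1)\alpha$, and $d_\alpha$ is continuous on $(1,2]$ by \eqref{eq:rtaylor}. This proves the first assertion. The second follows from \eqref{eq:rtaylor}.
\end{proof}

\begin{definition}
We put $\beta_p=\kappa_p/\sigma_p^2$ and $\beta(\alpha)=\min\{\beta_p:p\in\cP(\alpha)\}\in[0,\infty)$.
\end{definition}

The minimum exists, since a maximizer with $\kappa_p>0$ is isolated in the compact set $\cP(\alpha)$.

Now fix $p\in\cP(\alpha)$, and put $\Theta=2^{-D-\alpha}$ and $\mu=\sigma_p^2/2$. Then $\Theta r_pe^{pa}=1$. Subtracting a constant from $X$, we assume that $X(u)\le-K-1$ for $|u|\le1$. Fix $0<\eta<1/4$ so small that
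\[
\eps_n=n^{(2\eta-1/2)(2+\eps)}\quad\text{is summable.}
\]
Let $\beta>0$, and let $\phi(t,x)$ be positive and smooth for large $t$ and $x\le0$, with
\begin{equation}\label{eq:slow}
|\partial_t^k\partial_x^l\phi|\le Ct^{2\eta-k-l/2}\phi\qquad(1\le2k+l\le4).
\end{equation}
Put $v=-\beta^{-1}\log\phi$ and $B_n=B_{v(n,\cdot)}$. For $t\ge n$ we have $|\partial_t^k\partial_x^lv|\le\delta_n^{2k+l}$, where $\delta_n=Cn^{2\eta-1/2}$. In particular
\[
B_n(u)\asymp|u|^p\phi(n,X(u))^{-1/\beta},\qquad B_{n+1}=B_n\exp\big(v_t+O(\delta_n^4)\big).
\]
So for large $n$ and $0<|u|\le1$, Lemma \ref{lem:key} yields
\begin{equation}\label{eq:heat}
\Theta\inf\sum_iB_{n+1}(\tilde u^i)=B_n(u)\exp\Big(-\frac{\phi_t+\mu\phi_{xx}}{\beta\phi}+\mu(\beta-\beta_p)v_x^2+O(\eps_n)\Big).
\end{equation}
The derivatives are taken at $(n,x)$ with $x=X(u)$. The infimum is over extensions of $2^\alpha u$, and we may use either $I=(-\infty,0]$ or $I=[x-K,x+K]$.

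Both halves of the test use the same solutions of $\phi_t+\mu\phi_{xx}=0$. Let $G(t)=\sqrt t\,\ell(t)$ with $\ell$ slowly varying. For an interval $J\subset(0,1]$ put
\[
S_J=\int_J\ell(\omega^{-2})\frac{d\omega}\omega,\qquad
\phi_J(t,x)=\int_J\ell(\omega^{-2})\big(e^{\omega x-\mu\omega^2t}-e^{2\omega x-4\mu\omega^2t}\big)\frac{d\omega}{\omega^2}.
\]
Observe that $S_{(0,1]}$ is finite if and only if $\sum n^{-3/2}G(n)$ converges.

\begin{lemma}\label{lem:phi}
If $S_J<\infty$, then $\phi_J$ solves $\phi_t+\mu\phi_{xx}=0$ for $t\ge1$, $x\le0$. With constants independent of $J$,
\begin{enumerate}
\item[(i)] $|\partial_t^k\partial_x^l\phi_J|\le CS_J\,t^{1/2-k-l/2}$ for $1\le2k+l\le4$;
\item[(ii)] $\phi_J(t,0)\le CG(t)$;
\item[(iii)] $\phi_J(t,x)\ge cG(t)$ if $J=(0,1]$;
\item[(iv)] $\phi_J(t,x)\ge cS_J|x|$ if $\sup J\le(t+x^2)^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each exponential solves the equation. The derivative $\partial_t^k\partial_x^l$ of their difference is at most $C\omega^{2k+l}e^{-\mu\omega^2t}\le C\omega\,t^{1/2-k-l/2}$ in modulus, which gives (i). The difference itself is comparable to
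\[
e^{\omega x-\mu\omega^2t}\min(1,\omega|x|+\omega^2t).
\]
This gives convergence and (iv). It also gives $\phi_J(t,0)\le Ct\int_0^1\ell(\omega^{-2})e^{-\mu\omega^2t}\,d\omega$, and (ii) follows from \eqref{eq:potter}. For (iii), the range $\frac12\le\omega(t+x^2)^{1/2}\le1$ contributes at least $cG(t+x^2)\ge cG(t)$.
\end{proof}

\section{Lower estimate of the measure for arbitrary functions}\label{sec:lower}

Different level sets may be covered efficiently at different scales. To deal with this we descend through the cells and discard each level at the cell which covers it. The functions $B_n$ control what is lost at each step.

\begin{theorem}\label{thm:lower}
Let $0<\alpha\le1$, let $g$ be regularly varying, and suppose that the series in \eqref{eq:test} converges. If $f:\Delta\to\R$ is H\"older-$\alpha$, then for almost every $y\in f(\Delta)$ the set $f^{-1}(y)$ has non-$\sigma$-finite $\cH^h$ measure.
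\end{theorem}

\begin{proof}
Choose $p\in\cP(\alpha)$ with $\beta_p=\beta(\alpha)$. If $\beta_p>0$, put $\beta=\beta_p$. Otherwise take $\beta>0$ so small that $g^{-\beta}$ has index less than $1/2$. In both cases $G=g^{-\beta}$ satisfies $\sum n^{-3/2}G(n)<\infty$.

We are free to decrease $g$. If the index of $G$ is less than $1/2$, we replace $G$ by $C\sqrt t/\log^2(2t)$. So we may assume that $G=\sqrt t\,\ell(t)$ with $\ell$ slowly varying. Multiplying $\ell$ by $(\int_t^\infty\ell(s)\,ds/s)^{-1/2}$ preserves these assumptions and produces a gauge which is $o(h)$. A set of positive measure for that gauge has non-$\sigma$-finite $\cH^h$ measure. It is therefore enough to prove that $\cH^h(f^{-1}(y))>0$ for almost every $y\in f(\Delta)$.

Take $\phi=\phi_{(0,1]}$. By Lemma \ref{lem:phi}(i) and (iii), condition \eqref{eq:slow} holds and $e^{v(n,x)}\le Cg(n)$. We claim that
\begin{equation}\label{eq:lip}
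B_n(u)\le(1+C\eps_n)B_n(u')+Cg(n)|u-u'|\qquad(|u|,|u'|\le1)
\end{equation}
for large $n$. Let $u\ne0$ and $z=|u-u'|/|u|$. Since $B_n(u)\le Cg(n)|u|$, the claim is clear for $z>1/2$. Suppose that $z\le1/2$. The function $Ee^{v(n,X)}$ is $Cg(n)$-Lipschitz on the unit disc. The logarithm of the remaining factor of $B_n$ changes from $u$ to $u'$ by at most $C\delta_n^2z^\eps\le C(z+\delta_n^{2+\eps})$. As $zB_n(u)\le Cg(n)|u-u'|$, this proves \eqref{eq:lip}.

Since $\beta\ge\beta_p$, the exponent in \eqref{eq:heat} is at least $-C\eps_n$. Hence there is $n_0$ such that for $n\ge n_0$
\begin{equation}\label{eq:sub}
B_n(u)\le(1+C\eps_n)\,\Theta\sum_iB_{n+1}(\tilde u^i)+Cg(n)|u-u'|
\end{equation}
whenever $(\tilde u^i)$ is an extension of $2^\alpha u'$ and all five vectors lie in the unit disc.

Multiplying $f$ by a constant, we assume that $2\osc_Sf\le|S|^\alpha$ for every cell $S$. Let $Z$ be the set of $y\in\operatorname{int}f(\Delta)\setminus f(\mathbf V)$ with $\cH^h(f^{-1}(y))=0$. The levels whose level set is covered by a given finite family of cells form a Borel set, so $Z$ is Borel. Suppose that $\lambda(Z)>0$. For each $n$ the intervals $\conv f(V(T))$, $T\in\tau_n$, have connected union, and these unions exhaust $\operatorname{int}f(\Delta)$. So there are $n\ge n_0$ and $T\in\tau_n$ with
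\[
\lambda\big(Z\cap\conv f(V(T))\big)=2c_*>0.
\]

Let $\gamma>0$ be small. Each $y\in Z$ has a finite cover $\cW(y)$ of $f^{-1}(y)$ by cells with $\sum_{S\in\cW(y)}h(|S|)<\gamma$, and these cells have level greater than $n$. There are only countably many finite families. So we can choose a Borel set $Z'\subset Z\cap\conv f(V(T))$ with $\lambda(Z')\ge c_*$, and choose the covers so that $\cW(y)$ is Borel and takes finitely many values on $Z'$.

For a cell $S\subset T$ let $Z_S$ be the set of $y\in Z'$ such that no member of $\cW(y)$ strictly contains $S$. Let $Z_S'=\{y\in Z_S:S\notin\cW(y)\}$. Define
\[
u(S)=|S|^{-\alpha}\Big(\lambda\big(Z_S\cap(-\infty,f(w)]\big)\Big)_{w\in V(S)}\in W,
\]
and define $u'(S)$ in the same way from $Z_S'$. These vectors lie in the unit disc, $|u(T)|\ge c_*$, and
\[
|u(S)-u'(S)|\le2|S|^{-\alpha}\lambda\{y\in Z':S\in\cW(y)\}.
\]
The children $S_i$ of $S$ satisfy $Z_{S_i}=Z_S'$, so the vectors $u(S_i)$ form an extension of $2^\alpha u'(S)$. If $S$ is smaller than all the cells used, then $Z_S\cap f(S)=\emptyset$, because our level sets contain no vertices. As $f(S)$ is an interval, $u(S)=0$ in this case.

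Apply \eqref{eq:sub} at each cell $S\subset T$, multiply by $|S|^{D+\alpha}$, and iterate from $T$ downwards. Since $\prod(1+C\eps_k)<\infty$, we obtain
\[
\Theta^nB_n(u(T))\le C\sum_Sh(|S|)\,\lambda\{y\in Z':S\in\cW(y)\}\le C\gamma .
\]
The left side has a positive lower bound independent of $\gamma$. This is a contradiction for small $\gamma$.
\end{proof}

\section{Upper estimate of the measure for generic functions}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $0<\alpha\le1$, let $g$ be regularly varying, and suppose that the series in \eqref{eq:test} diverges. Then the generic $f\in C_1^\alpha(\Delta)$ satisfies $\cH^h(f^{-1}(y))=0$ for almost every $y$. For every $0<\alpha\le1$ the same conclusion holds for $h(t)=t^{D'}$ with $D'>D$.
\end{theorem}

We prove the two statements together. In the first we put $D'=D$, and in the second $g=1$. In this section $\Theta=2^{-D'-\alpha}$. Divergence of the series forces $\beta(\alpha)>0$ and $g(n)\to0$, so $g$ is bounded in both cases.

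Let $T\in\tau_n$, $n\ge1$, and $|u|\le1$. Consider the continuous functions $f$ on $T$ which are affine on each member of a finite partition $\cW$ of $T$ into cells, and satisfy $f_T=|T|^\alpha u$ and $|f_S|\le|S|^\alpha$ for all cells $S\subset T$. We call $\sum_{S\in\cW}h(|S|)|f_S|$ the \emph{cost}. Let $b_n(u)$ be $\Theta^{-n}$ times the infimum of the costs. Using an affine function, or gluing functions on the three children, we get
\begin{equation}\label{eq:bell}
b_n(u)\le g(n)|u|,\qquad b_n(u)\le\Theta\sum_ib_{n+1}(\tilde u^i)
\end{equation}
for every extension of $2^\alpha u$ with $|\tilde u^i|\le1$.

Call $s\ge1$ \emph{good} if $b_n(u)\le C_s|u|^s$ for all $n$ and $|u|\le1$. The good exponents form an interval containing $1$. We will show that this interval is unbounded. The divergence of the series is what allows us to pass a point of $\cP(\alpha)$.

\begin{lemma}\label{lem:cross}
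Suppose that $D'=D$, that the series diverges, and that $p\in\cP(\alpha)$. If every $s\in[1,p)$ is good, then some $s>p$ is good.
\end{lemma}

\begin{proof}
Put $\beta=\beta_p\ge\beta(\alpha)>0$. Then $\sum n^{-3/2}g(n)^{-\beta}=\infty$. Let $G=g^{-\beta}$ if this function has index $1/2$, and let $G(t)=\sqrt t$ if the index is larger. In both cases $G=\sqrt t\,\ell(t)$ with $S_{(0,1]}=\infty$, and $g\le CG^{-1/\beta}$.

We use Lemma \ref{lem:key} with $I=[x-K,x+K]$. There is $c_0>0$ such that for $|u|\le c_0$ the extensions occurring there lie in the unit disc. Suppose that functions $B_n$, positive away from $0$, satisfy $\Theta\inf\sum B_{n+1}(\tilde u^i)\le q_nB_n(u)$ for $|u|\le c_0$. Then by \eqref{eq:bell} the numbers $M_n=\sup b_n/B_n$ satisfy
\begin{equation}\label{eq:comp}
M_n\le\max\Big(q_nM_{n+1},\ \frac{g(n)}{\min_{c_0\le|u|\le1}B_n(u)}\Big).
\end{equation}
We make three choices of $B_n$.

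\emph{Step 1.} Let $B_n=B_v$ with $v(x)=-\delta x$ and $\delta>0$ small. Then $B_v\asymp|u|^{p-\delta}$ uniformly in $\delta$, so $M_n$ is a bounded sequence. By \eqref{eq:key} and $\kappa_p>0$ we can take $q_n=e^{-c\delta^2}$. Iterating \eqref{eq:comp} gives $M_n\le C\sup_{k\ge n}g(k)$, with $C$ independent of $\delta$. Letting $\delta\to0$, we get
\begin{equation}\label{eq:step1}
b_n(u)\le CG(n)^{-1/\beta}|u|^p .
\end{equation}

\emph{Step 2.} Let $k$ be large, and let $J\subset(0,1]$ be a compact interval with $S_J=k^\eta$. For $t\ge k$ put
\[
\phi=t^{1/2-\eta}+\phi_J .
\]
By Lemma \ref{lem:phi}(i), condition \eqref{eq:slow} holds uniformly in $k$ and $J$. Since $\phi_t+\mu\phi_{xx}\ge0$, formula \eqref{eq:heat} allows $q_n=e^{C\eps_n}$ for the corresponding $B_n$. For $c_0\le|u|\le1$ and $n\ge k$, parts (i) and (ii) of that lemma give
\[
\phi(n,X(u))\le n^{1/2-\eta}+CG(n)+CS_J\le CG(n).
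\]
So the second entry in \eqref{eq:comp} is at most $C$. As $\phi_J$ is bounded, we also have $\phi(N,\cdot)\le CG(N)$ for all sufficiently large $N$, and then $M_N\le C$ by \eqref{eq:step1}. Hence $M_k\le C$, with $C$ independent of $k$ and $J$.

Because $S_{(0,1]}=\infty$, the interval $J$ can be chosen arbitrarily close to $0$. Applying Lemma \ref{lem:phi}(iv) for each fixed $u$, we obtain
\begin{equation}\label{eq:step2}
b_k(u)\le C|u|^p\big(k^\eta|X(u)|\big)^{-1/\beta}\qquad(0<|u|\le1,\ k\text{ large}).
\end{equation}

\emph{Step 3.} For a small $\zeta_0>0$ let $\zeta:\R\to(0,\zeta_0)$ be a solution of
\[
\zeta'=\beta\zeta^2\big(1-(\zeta/\zeta_0)^{\eps/2}\big),
\]
and let $w$ be a primitive of $\zeta$. As $x\to+\infty$, $\zeta$ tends to $\zeta_0$ exponentially fast, so $w(x)=\zeta_0x+O(1)$. As $x\to-\infty$ we have $\zeta\sim1/(\beta|x|)$, and integration of $dw/d\zeta$ gives
\[
w=\beta^{-1}\log\zeta+O(1)=-\beta^{-1}\log|x|+O(1).
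\]
On $[x-K,x+K]$ we have $|w^{(l)}|\le(C\zeta(x))^l$ for $l=1,2,3$, with $C$ independent of $\zeta_0$. So for $v=w$ the exponent in \eqref{eq:key} is
\[
\mu(\zeta'-\beta\zeta^2)+O(\zeta^{2+\eps})\le\big(C-\mu\beta\zeta_0^{-\eps}\big)\zeta^{2+\eps}.
\]
We fix $\zeta_0$ so small that this is negative.

For $L\ge0$ put $v_L(x)=w(x+L)-\zeta_0L$, and apply \eqref{eq:comp} with $B_n=B_{v_L}$ and $q_n=1$. The second entry is bounded independently of $n$ and $L$. For fixed $L$ we have $e^{v_L(x)}\ge c_L|x|^{-1/\beta}$ when $x\le-1$, so $M_k\to0$ by \eqref{eq:step2}. Hence $b_n\le CB_{v_L}$ for all $n$ and $L$. Letting $L\to\infty$ gives $b_n(u)\le C|u|^{p+\zeta_0}$.
\end{proof}

\begin{lemma}\label{lem:zero}
Under the assumptions of Theorem \ref{thm:upper}, $b_n(u)=0$ for all $n$ and $|u|<1$.
\end{lemma}

\begin{proof}
Suppose that the supremum $s_*$ of the good exponents is finite. By Lemma \ref{lem:cross} we have $d_\alpha(s_*)<D'$, that is, $\Theta2^{\alpha s_*}r_{s_*}<1$. By \eqref{eq:rp} there is $m$ with the following property. Each $u$ can be extended $m$ times, multiplying by $2^\alpha$ at each step, so that the final $3^m$ vectors $\tilde u$ satisfy $\Theta^m\sum|\tilde u|^{s_*}\le\frac14|u|^{s_*}$. All vectors in this procedure have norm at most $C|u|$. By uniform continuity the same extensions satisfy
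\[
\Theta^m\sum|\tilde u|^s\le\tfrac12|u|^s
\]
for all $s$ near $s_*$. Choose such exponents $s_1\le s_*<s_2$ with $s_1$ good. Take $A$ so large that $\sup g\le A|u|^{s_2}$ for $|u|\ge1/C$. If $b_n(u)\le M|u|^{s_1}+A|u|^{s_2}$ for all $n$ and $u$, then by \eqref{eq:bell} the same holds with $M/2$. So $s_2$ is good, a contradiction.

Thus the least constant $C_s$ in $b_n(u)\le C_s|u|^s$ is finite for every $s$. Let $s\ge4$. From $D'\ge d_\alpha(2)$ we get
\begin{equation}\label{eq:512}
\Theta\,2^{(\alpha-1)s}\le5/12 .
\end{equation}
For $|u|\le(1+1.2/s)^{-1}$ use the extension \eqref{eq:linear}, multiplied by $2^\alpha$, in \eqref{eq:bell}. For larger $|u|$ use $b_n\le\sup g$. Since $2.391\cdot5/12<0.997$, this gives $C_s\le\max(0.997\,C_s,\,e^{1.2}\sup g)$. Hence $C_s\le e^{1.2}\sup g$, and we let $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $\mathcal G_k$ be the set of $f\in C_1^\alpha(\Delta)$ for which some finite partition $\cW_k$ of $\Delta$ into cells satisfies $\sum_{S\in\cW_k}h(|S|)\osc_Sf<2^{-k}$. This set is open. If $f\in\bigcap_k\mathcal G_k$, then
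\[
\int\sum_k\ \sum_{S\in\cW_k,\ y\in f(S)}h(|S|)\,dy<\infty,
\]
so $\cH^h(f^{-1}(y))=0$ for almost every $y$. It remains to prove that each $\mathcal G_k$ is dense.

By extension to the plane, mollification and multiplication by a constant, it suffices to approximate a function $f$ which is smooth and $c_1$-H\"older-$\alpha$ on $\R^2$, where $c_1<1$. Fix a small $\gamma>0$. If a cell $T$ has vertex values with $|f_T|<\gamma|T|^\alpha$, then Lemma \ref{lem:zero} provides a piecewise affine $\tilde f$ on $T$ with these vertex values, with $|\tilde f_S|\le\gamma|S|^\alpha$ for all cells $S\subset T$, and with arbitrarily small cost. We call it a \emph{filling} of $T$. Note that $\osc_S\tilde f\le|\tilde f_S|$ on cells where $\tilde f$ is affine.

\emph{The case $\alpha<1$.} Choose $n$ such that $|f_S|<\gamma|S|^\alpha$ for all cells of level at least $n$, and fill every $T\in\tau_n$. The difference $\tilde f-f$ vanishes at the vertices of level $n$, and it is $C\gamma$-H\"older-$\alpha$ by \eqref{eq:chain}. So for small $\gamma$ and small costs, $\tilde f$ belongs to $\mathcal G_k$ and is close to $f$.

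\emph{The case $\alpha=1$.} Now the gradients must first be made small without increasing the Lipschitz constant much. Fix $c_1<c_2<c_3<1$. For the function $\tilde f$ under construction write $\nabla_S=\tilde f_S/|S|$. We let $\tilde f=f$ at the vertices of level $n$, where $n$ is so large that $|\nabla_T|\le c_2$ and $|\nabla_T-\nabla f|\le\gamma$ on the convex hull of each $T\in\tau_n$.

A \emph{round} on a cell $R$ consists of $m$ successive subdivisions. On cells containing a vertex of $R$ we use the affine extension, and on the others the extension \eqref{eq:linear}. By \eqref{eq:512}, the $3^m$ resulting cells satisfy
\begin{equation}\label{eq:round}
\Theta^m\sum_S|\nabla_S|^s\le\Big(\frac5{12}\Big)^m\Big(3+6\sum_{l=0}^{m-2}2.391^l\Big)|\nabla_R|^s\le\frac12|\nabla_R|^s
\end{equation}
for a suitable absolute constant $m$. If $s$ is large and $|\nabla_R|\le1$, then all gradients occurring in the round are within $\gamma$ of $\nabla_R$.

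Starting with the cells of $\tau_n$, we treat a cell $R$ as follows. If $|\nabla_R|<\gamma$, we fill it. Otherwise, if $|\nabla_R|>c_3$ or if $R$ was reached after $N$ rounds, we make $\tilde f$ affine on $R$. In the remaining case we perform a round on $R$ and treat the resulting cells in the same way.

By \eqref{eq:round}, the cells reached after $l$ rounds satisfy $\sum\Theta^{lm}|\nabla_R|^s\le3^n2^{-l}c_2^s$. Each of them which is made affine costs at most $C_n\Theta^{lm}$. So the total cost of the affine cells is at most
\[
C_n\big((c_2/c_3)^s+2^{-N}\gamma^{-s}\big).
\]
Choosing first $s$, then $N$, and then the finitely many fillings, we make the total cost less than $2^{-k}$.

It remains to estimate the Lipschitz constant. On cells of level at least $n$ we have $|\nabla_S|\le c_3+\gamma$, and the gradients of a cell and of its child differ by at most $2\gamma$. Summing over the levels, $\tilde f$ differs on $S$ from its affine interpolant by at most $C\gamma|S|$. In particular $\|\tilde f-f\|_\infty\le C\gamma2^{-n}$.

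Moreover, the gradients of two cells of the same level with a common vertex $z$ differ by at most $6\gamma$. This is clear if $z$ first appears inside a filled or an affine cell. Otherwise the two gradients differ by at most $2\gamma$ at level $n$, or until the end of the round in which $z$ appears. Later rounds do not change the gradients of the cells containing $z$, and a filling changes each of them by at most $2\gamma$.

If $2^{-l-2}\le|x-x'|<2^{-l-1}$ with $l\ge n$, then $x$ and $x'$ lie in equal or touching cells of level $l$. Hence $|\tilde f(x)-\tilde f(x')|\le(c_3+C\gamma)|x-x'|$. For $|x-x'|\ge2^{-n-1}$ the same bound follows from the estimate of $\|\tilde f-f\|_\infty$. For small $\gamma$ we conclude that $\tilde f\in\mathcal G_k$ and that $\tilde f$ is close to $f$.
\end{proof}

\section{The critical power of the logarithm}\label{sec:log}

Put $\gamma_*(\alpha)=1/(2\beta(\alpha))\in(0,\infty]$. Taking $g(n)=n^{-\gamma}$ in Theorems \ref{thm:lower} and \ref{thm:upper}, and a sequence of exponents $D'$ decreasing to $D$, we obtain the following.

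\begin{corollary}
Let $0<\alpha\le1$. For the generic $f\in C_1^\alpha(\Delta)$ and almost every $y\in f(\Delta)$ we have $\dim_Hf^{-1}(y)=D(\alpha)$, so $D_*(\alpha,\Delta)=D(\alpha)$. For the gauge $t^{D(\alpha)}(\log(1/t))^{-\gamma}$ the measure of $f^{-1}(y)$ is non-$\sigma$-finite if $\gamma<\gamma_*(\alpha)$, and zero if $\gamma\ge\gamma_*(\alpha)$.
\end{corollary}

Since $\gamma_*(\alpha)>0$, Theorem \ref{thm:lower} also shows that no H\"older-$\alpha$ function has level sets of finite $\cH^{D(\alpha)}$ measure for a set of levels of positive measure in its range.

\begin{theorem}\label{thm:ae}
For almost every $\alpha\in(0,1)$ the set $\cP(\alpha)$ consists of the single point $p=1+D'(\alpha)$, we have $\beta(\alpha)>0$, and
\[
\gamma_*(\alpha)=\frac{\sigma_p^2\,D''(\alpha)}{2\log2}\in(0,\infty).
\]
\end{theorem}

\begin{proof}
As a maximum of affine functions, $D$ is convex. So it has a second order Taylor expansion at almost every $\alpha$. Fix such an $\alpha$. Each $p\in\cP(\alpha)$ gives a supporting line of slope $p-1$, hence $p=1+D'(\alpha)$. By \eqref{eq:rtaylor},
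\[
d_{\alpha+t}(p+\delta)=D(\alpha)+(p-1)t+\delta t-\frac{\kappa_p\delta^2}{2\log2}+o(\delta^2).
\]
If $\kappa_p=0$, then the choice $\delta=At$ gives $D''(\alpha)\ge2A$ for every $A$, which is impossible. Thus $\kappa_p>0$. As $t\to0$, the points of $\cP(\alpha+t)$ stay in a compact part of $(1,2]$, so they tend to $p$. Maximizing in $\delta$ now gives $D''(\alpha)=\log2/\kappa_p$.
\end{proof}

\section{Conclusions}

We replaced the lower estimate for arbitrary functions and the upper estimate for generic functions in \cite{BMV2,BMV3} by the two halves of one integral test. It holds for all $0<\alpha\le1$ and decides every regularly varying correction at the critical dimension, including the borderline power of the logarithm. For none of these gauges does the generic function have level sets of positive and finite measure at a set of levels of positive measure.

The constants $D(\alpha)$ and $\beta(\alpha)$ are defined through the $p$-energy, and we have no closed form for them. We proved $\beta(\alpha)>0$ only for almost every $\alpha$. If $\beta(\alpha)=0$ for some $\alpha$, the test remains valid there and says that no regularly varying correction is strong enough to give measure zero. To exclude such exponents it would suffice to prove that $\kappa_p>0$ for all $1<p\le2$, which we leave open.

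\end{document}
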